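\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\de}{\mathrm{d}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\oP}{o_{\P}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

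\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{Benign overfitting of two-layer neural networks\\ with learned features in the polynomial regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wide two-layer networks fitted to noisy labels by minimizing the square loss with weight decay on both layers. The $n$ covariates are Gaussian in dimension $d$, and $n$ grows polynomially with $d$. For kernel ridge regression this regime is well understood: between two integer powers of $d$ the estimator can fit the noise at no cost, but it learns only a low-degree polynomial. For networks with a trained first layer, consistency guarantees have required a weight decay large enough to prevent fitting the noise.

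We prove that this requirement is unnecessary. Suppose that $d^\ell\ll n\ll d^{\ell+1}$ for an integer $\ell\geq1$, that $n\geq d^{1+\delta}$, and that the weight decay is any fixed fraction of the usual level. Then every global minimizer converges in probability to the target function at a fresh point, while the training error can be an arbitrarily small fraction of the noise variance. This holds for every Lipschitz non-affine activation, including ReLU, and every target of Barron norm $o(\sqrt{n/d})$. In this range, the peaks of a multiple descent curve can therefore only occur at integer exponents. The integers come from a new theorem on rotationally invariant convex functions of Gaussian tensors, which takes the place of the eigendecomposition of the kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about overparametrized models comes from kernel methods, which describe networks whose hidden weights barely move during training. For $n\asymp d^\kappa$ isotropic samples in dimension $d$, the picture for kernel ridge regression (KRR) is complete. When $\kappa$ is not an integer, KRR learns the best polynomial approximation of degree $\lfloor\kappa\rfloor$ to the target, and it can fit the label noise with no effect on the test error \cite{GMMM21}. This is called \emph{benign overfitting}. When $\kappa$ is an integer, one component of the kernel matrix follows a Marchenko--Pastur law and the test error can have a peak \cite{Mis22,HL22,XHM22}. These peaks form the multiple descent curve observed in \cite{LRZ20}.

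This theory was developed in order to understand neural networks, and neural networks learn their features. The simplest such model is a wide two-layer network with weight decay on both layers. It escapes the polynomial barrier of kernels: $n\gg d$ samples suffice to learn any function of bounded Barron norm \cite{Bar93,Bac17}. The known guarantees, however, need the weight decay to dominate the correlation of the noise with every neuron. Well below this level the network fits the noise, its norm grows to order $\sqrt{n/d}$, and uniform convergence gives only a bound of constant order. The kernel analysis does not apply either, because the features depend on the labels and there is no fixed matrix to diagonalize. To our knowledge, it has remained open whether such a network overfits benignly for any $n\gg d$.

We answer this question at every non-integer exponent $\kappa>1$. Section \ref{sec:summary} describes the results and Section \ref{sec:related} discusses earlier work. Section \ref{sec:tensors} proves the theorem on Gaussian tensors that singles out the integer exponents. Section \ref{sec:networks} applies it to networks.

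\subsection{Summary of main results}\label{sec:summary}

\subsubsection{Benign overfitting of two-layer networks}

We observe $y_i=f_*(x_i)+\eps_i$ for $i\leq n$, with independent $x_i\sim\normal(0,I_d)$ and $\eps_i\sim\normal(0,\sigma_\eps^2)$. Consider a ReLU network $f(x)=\sum_{j\leq p}a_j(\<w_j,x\>+b_j)_+$ of width $p>n$, and let $\hat f$ be any global minimizer of
\begin{equation}\label{eq:finite}
\frac12\sum_{i=1}^n\big(y_i-f(x_i)\big)^2+\frac{\lambda\sigma_\eps\sqrt{nd}}{2}\sum_{j=1}^p\big(a_j^2+\|w_j\|^2+b_j^2\big).
\end{equation}
In this normalization, the classical theory applies when $\lambda$ exceeds a certain constant.

\begin{theorem*}[Benign overfitting]
Let $n\asymp d^\kappa$ with $\kappa>1$ not an integer, and let $f_*$ have Barron norm $o(\sqrt{n/d})$. For every fixed $\lambda>0$ and a fresh point $x$,
\[
\hat f(x)-f_*(x)\stackrel{\P}{\longrightarrow}0,\qquad\qquad \frac1n\sum_{i=1}^n\big(y_i-\hat f(x_i)\big)^2\leq C\lambda^2\sigma_\eps^2+\oP(1),
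\]
where $C$ does not depend on $\lambda$.
\end{theorem*}

Theorem \ref{thm:main} gives the full statement. It allows general activations, and any ratio $n/d^\ell$ tending to $0$ or $\infty$ when $\ell\geq2$. Letting $\lambda\to0$ slowly gives networks with vanishing training error that are still consistent. The target can be any fixed function of finitely many projections of $x$. KRR cannot learn such a target at any polynomial sample size unless it is a polynomial.

\subsubsection{Why the exceptional exponents are integers}

For KRR, the exceptional sample sizes $d^\ell$ are the dimensions of the eigenspaces of the kernel. We show that they have a more general origin, which is rotational symmetry together with convexity.

\begin{theorem*}[Invariant convex functions]
Let $g$ be a finite collection of standard Gaussian tensors of bounded order on $\R^d$. Let $F$ be even and $O(d)$-invariant, with $0\preceq\nabla^2F\preceq I$ and $\Tr(\nabla^2F)\leq N$. If $\log N$ is far from every integer multiple of $\log d$, then $\E\|\nabla F(g)\|^2=o(N)$.
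\end{theorem*}

In statistical terms, $\nabla F$ is a convex denoiser applied to pure noise, $N$ bounds its degrees of freedom, and $\E\|\nabla F\|^2$ is its risk. For a projection, the risk equals the degrees of freedom. The theorem says that an equivariant denoiser can behave in this way only when $N$ is comparable to an integer power of $d$.

\subsubsection{Comparison with a Gaussian model}

The correlation between the noise and a neuron is a random function on the sphere, which resembles the Hamiltonian of a spherical spin glass. In a Gaussian version of this function, the theorem above shows that a mixture of nearly optimal neurons can have a very small $L^2$ norm. We transfer this fact to the actual data through two one-sided comparison inequalities, and deduce that the residuals of the network are proportional to the noise. The residual at a new sample vanishes when its label equals the prediction of the network, so the residuals determine the test error.

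\subsection{Notations}

Limits are taken as $d\to\infty$. We write $\oP$ and $O_{\P}$ for the little-o and big-O relations in probability. The space $L^q$ refers to the standard Gaussian measure on $\R^d$, and $\proj_j$ is the projection onto Hermite polynomials of degree $j$. For a function $f$ we set $f(X)=(f(x_i))_{i\leq n}$. For matrices, $\|\cdot\|_{\op}$, $\|\cdot\|_F$ and $\|\cdot\|_{S_q}$ are the operator, Frobenius and Schatten norms.

\section{Related work}\label{sec:related}

Our starting point is the description of KRR in the polynomial regime in \cite{GMMM21,Mis22}. It has since been extended to fixed targets and to more general kernels and data \cite{HL22,XHM22,MS24,RWL26}, and to finite-width networks in the lazy regime \cite{MZ22}. Random features with non-quadratic losses are treated in \cite{WHL25} at the quadratic scaling, and \cite{YLTL26,ZLTL26} study convex empirical risk minimization with non-Gaussian features. In all of these models the features are fixed before the labels are seen.

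The convex formulation of two-layer networks is developed in \cite{NTS15,Bac17}, and \cite{BELM20} studies the norm needed to memorize noisy labels. Benign overfitting outside the lazy regime has been proved for classification of well-separated clusters, in dimension much larger than the sample size \cite{FCB22,CCBG22}. For a constant target, \cite{KYS23} shows a transition from tempered overfitting in dimension one to benign overfitting in very high dimension. Minimum-norm ReLU networks in dimension one are inconsistent \cite{JVS24}. In fixed dimension, benign overfitting can be produced by modifying the activation or the initialization \cite{HHLS23,PBK25}.

The closest results to ours are the following. Sharp asymptotics with weight decay are derived in \cite{ETZK25} for the quadratic activation with $n\asymp d^2$, where the problem reduces to matrix sensing. Overfitting along gradient flow is analyzed in \cite{MU25} by dynamical mean-field theory. Benign overfitting for general norms is characterized in \cite{KZSS21} when the features are exactly Gaussian. None of these covers a ReLU network with $n\gg d$.

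Several ideas in the proof come from elsewhere. Expanding invariant polynomials of a Gaussian tensor in graphs is standard; see \cite{KMW24}. The control of a random tensor network by its minimum cut is known from quantum information \cite{CNZ10,Has17}. The link between sensitivity to noise and the existence of many nearly optimal states is the theme of \cite{Cha14}. Our comparison uses Poisson interpolation \cite{FL03}, leave-one-out expansions \cite{EBB13}, and the entropic regularization of mean-field networks \cite{MMN18}.

\section{Invariant convex functions of Gaussian tensors}\label{sec:tensors}

\subsection{Definitions and statement}

Fix an integer $J$ and let $E=\bigoplus_{j=0}^J(\R^d)^{\otimes j}$, with its Euclidean structure and the natural action of $O(d)$. Let $g$ be a standard Gaussian vector in $E$. For $N>0$, define
\[
\omega_d(N)=\max_{s\in\{0,1,2,\ldots\}}\min\Big(\frac{d^s}{N},\frac{N}{d^s}\Big).
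\]
This quantity is small exactly when $N$ is far from all integer powers of $d$.

\begin{theorem}\label{thm:tensor}
Let $F:E\to\R$ be $C^2$, even and $O(d)$-invariant. Assume that $0\preceq\nabla^2F\preceq I$ and $\Tr(\nabla^2F)\leq N$ everywhere. For every integer $m_0\geq2$ there is a constant $C=C(J,m_0)$ such that, for $d\geq C$,
\[
\E\|\nabla F(g)\|^2\leq N\Big(\frac1{m_0}+C\,\omega_d(N)^{1/2}\Big).
\]
\end{theorem}

If $F$ is half the squared norm of the projection onto a subspace of dimension $N$, then $\E\|\nabla F\|^2=N$. Thus invariance is needed. Taking the subspace $(\R^d)^{\otimes s}$ shows that the powers $d^s$ must be excluded.

\subsection{Proof of Theorem \ref{thm:tensor}}

\step{Step 1. Reduction to low Hermite degree.}
Let $T_m=\E\nabla^mF(g)\in E^{\otimes m}$, defined by Gaussian integration by parts. Parseval's identity gives
\[
\E\|\nabla F\|^2=\sum_{m\geq1}\frac{\|T_m\|^2}{(m-1)!},\qquad\sum_{m\geq2}\frac{\|T_m\|^2}{(m-2)!}=\E\|\nabla^2F\|_F^2\leq N.
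\]
The terms with $m>m_0$ contribute at most $N/m_0$ to the first sum, and $T_1=0$ because $F$ is even. It remains to bound $\|T_m\|^2$ for $2\leq m\leq m_0$.

\step{Step 2. Expansion in graphs.}
Let $T$ be the component of $T_m$ in $(\R^d)^{\otimes j_1}\otimes\cdots\otimes(\R^d)^{\otimes j_m}$. It is $O(d)$-invariant. By the first fundamental theorem of invariant theory \cite[Section 5.3]{GW09}, it lies in the span of the tensors $e_\pi$, where $\pi$ ranges over the pairings of the $j_1+\cdots+j_m$ indices. Here $e_\pi$ is the product over the pairs of $d^{-1/2}$ times a Kronecker delta.

These are unit vectors, their number is bounded, and $|\<e_\pi,e_{\pi'}\>|\leq1/d$ for $\pi\neq\pi'$. Hence $\|T\|^2\leq2\sum_\pi\<T,e_\pi\>^2$ for large $d$. We view $\pi$ as a multigraph on $\{1,\ldots,m\}$, with loops allowed. Let $s$ be the smallest number of edges whose removal separates vertex $1$ from vertex $2$.

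\step{Step 3. Each graph gives a matrix of rank at most $d^s$ with a flat spectrum.}
Let $g_3,\ldots,g_m$ be independent copies of $g$. Contract $e_\pi$ at each vertex $v\geq3$ with the component of $g_v$ of order $j_v$. The result is a matrix $A$, with rows indexed at vertex $1$ and columns indexed at vertex $2$. For $m\geq3$, write $g=(g_3+\cdots+g_m)/\sqrt{m-2}$ and integrate by parts once in each $g_v$. This gives
\[
\<T,e_\pi\>=(m-2)^{(m-2)/2}\,\E\<\nabla^2F(g),A\>.
\]
For $m=2$ the same holds with $A=e_\pi$ and prefactor $1$. We claim that
\begin{equation}\label{eq:flat}
\E\|A\|_F^2=1,\qquad\mathrm{rank}(A)\leq d^s,\qquad\E\Tr\big[(AA^\sT)^2\big]\leq3^{m-2}d^{-s}.
\end{equation}
The first identity is $\|e_\pi\|=1$. The second holds because $A$ factors through the indices on a minimum cut.

For the third, expand the trace over four copies of the graph and apply Wick's formula. Each vertex $v\geq3$ chooses one of the three pairings of the four copies. The trace imposes two different pairings at vertices $1$ and $2$. An edge carries the normalization $d^{-2}$. It has two free indices if its endpoints have the same pairing, and one otherwise. Each of the $3^{m-2}$ choices therefore contributes $d^{-s'}$, where $s'$ counts the edges whose endpoints have different pairings. These edges separate $1$ from $2$, so $s'\geq s$.

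\step{Step 4. Concluding.}
We have $\|\nabla^2F\|_{\op}\leq1$ and $\|\nabla^2F\|_{S_{4/3}}\leq N^{3/4}$. By H\"older's inequality for Schatten norms and \eqref{eq:flat},
\[
\big|\E\<\nabla^2F,A\>\big|\leq\min\big(\E\|A\|_{S_1},\,N^{3/4}\,\E\|A\|_{S_4}\big)\leq C\min\big(d^{s/2},\,N^{3/4}d^{-s/4}\big).
\]
The square of the right-hand side is at most $CN\omega_d(N)^{1/2}$. Summing over the boundedly many choices of $m$, $(j_v)$ and $\pi$ proves the theorem. \qed

\section{Application: two-layer networks in the polynomial regime}\label{sec:networks}

For $\theta=(w,b)$ in the unit sphere $\S^d\subset\R^{d+1}$, let $\sigma_\theta(x)=\sigma(\<w,x\>+b)$. For a finite signed measure $\mu$ on $\S^d$, let $f_\mu=\int\sigma_\theta\,\mu(\de\theta)$. The Barron norm of $f$ is the infimum of $\|\mu\|_{\TV}$ over all representations $f=f_\mu$. We study the minimizers $\hat\mu$ of
\begin{equation}\label{eq:convex}
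\frac12\sum_{i=1}^n\big(y_i-f_\mu(x_i)\big)^2+\lambda\sigma_\eps\sqrt{nd}\,\|\mu\|_{\TV}.
\end{equation}
Minimizers exist by compactness, and one of them has at most $n+1$ atoms by Carath\'eodory's theorem. For ReLU, rescaling each neuron then shows that every global minimizer of \eqref{eq:finite} is of the form $f_{\hat\mu}$.

\subsection{Asymptotic test and training errors}

\begin{assumption}[Polynomial regime]\label{ass:n}
There is $\delta>0$ such that $d^{1+\delta}\leq n\leq d^{1/\delta}$, and $\omega_d(n)\to0$.
\end{assumption}

\begin{assumption}[Activation and target]\label{ass:f}
The activation $\sigma$ is Lipschitz and not affine. There are measures $\mu_*=\mu_{*,d}$ with $\|\mu_*\|_{\TV}=o(\sqrt{n/d})$ and $\|f_*-f_{\mu_*}\|_{L^2}\to0$.
\end{assumption}

For ReLU, Assumption \ref{ass:f} covers $f_*(x)=\varphi(U^\sT x)$ for any fixed square-integrable $\varphi$ on $\R^r$ and any $U$ with $r$ orthonormal columns, because finite networks are dense in $L^2$. It also covers teacher networks $q^{-1/2}\sum_{j\leq q}\pm\sigma_{\theta_j}$ whose number of parameters $qd$ is $o(n)$.

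\begin{theorem}[Benign overfitting of two-layer networks]\label{thm:main}
Let Assumptions \ref{ass:n} and \ref{ass:f} hold, and fix $\sigma_\eps>0$. Let $\lambda=\lambda_d$ be bounded away from $0$ and $\infty$.
\begin{enumerate}
\item[(a)] Let $x\sim\normal(0,I_d)$ be independent of the data. For every $t>0$,
\[
\P\Big(\sup_{\hat\mu}|f_{\hat\mu}(x)-f_*(x)|>t\Big)\to0,
\]
where the supremum is over all minimizers of \eqref{eq:convex}.
\item[(b)] There are constants $0<W_-<W_+$, depending only on $\sigma$ and $\delta$, and a deterministic sequence $W_d\in[W_-,W_+]$ such that, with $c_d=\min(1,\lambda/W_d)$,
\[
\frac1n\sum_{i=1}^n\big(y_i-f_{\hat\mu}(x_i)-c_d\,\eps_i\big)^2\stackrel{\P}{\longrightarrow}0.
\]
In particular, the training error is $c_d^2\sigma_\eps^2+\oP(1)$. Moreover,
\[
\sqrt{d/n}\,\|\hat\mu\|_{\TV}=\sigma_\eps\,c_d(1-c_d)/\lambda+\oP(1).
\]
\end{enumerate}
\end{theorem}

For $\lambda<W_-$, almost all of the norm of the network is spent on fitting a fraction $1-c_d$ of each $\eps_i$. Part (a) says that this large component is invisible at a typical test point. It plays the role of the high-degree part of the kernel in KRR, although here it is built from neurons chosen according to the noise.

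\begin{corollary}
Let Assumptions \ref{ass:n} and \ref{ass:f} hold, and suppose that $|f_*|\leq B$ for a constant $B$. There is a sequence $\lambda_d\to0$ for which the training error tends to zero in probability, and so does $\sup_{\hat\mu}\|[f_{\hat\mu}]_B-f_*\|_{L^2}$. Here $[\,\cdot\,]_B$ denotes truncation to $[-B,B]$.
\end{corollary}

This follows from Theorem \ref{thm:main} by bounded convergence and a diagonal argument.

\subsection{Proof of Theorem \ref{thm:main}}

By rescaling, we may assume that $\sigma_\eps=1$ and that $\sigma$ is $1$-Lipschitz. Define the symmetric convex set
\[
\cC=\Big\{r\in\R^n:\ \max_{\theta\in\S^d}|\<r,\sigma_\theta(X)\>|\leq\lambda\sqrt{nd}\Big\}.
\]
By convex duality, all minimizers have the same residual $\hat r(y)=y-f_{\hat\mu}(X)$, which is the Euclidean projection of $y$ onto $\cC$. In addition, $\lambda\sqrt{nd}\,\|\hat\mu\|_{\TV}=\<\hat r,y-\hat r\>$. The main work is the case of pure noise, which is proved in Appendix \ref{app:proof}.

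\begin{proposition}\label{prop:noise}
There is a sequence $W_d$ as in Theorem \ref{thm:main} such that $\E\|\hat r(\eps)-c_d\eps\|^2=o(n)$.
\end{proposition}

\step{Step 1. Adding the signal.}
A projection onto a convex set satisfies
\begin{equation}\label{eq:firm}
\|\hat r(y)-\hat r(y')\|^2\leq\<y-y',\hat r(y)-\hat r(y')\>.
\end{equation}
For $y=\eps+f_{\mu_*}(X)$ and $y'=\eps$, the right-hand side is at most $2\lambda\sqrt{nd}\,\|\mu_*\|_{\TV}=o(n)$. Since $\hat r$ is $1$-Lipschitz, replacing $f_{\mu_*}$ by $f_*$ changes it by $o(n)$ in expected squared norm. Hence, for the actual labels,
\begin{equation}\label{eq:res}
\E\|\hat r(y)-c_d\eps\|^2=o(n).
\end{equation}
The same two estimates give $\<\hat r,f_*(X)\>=\oP(n)$. Therefore $\<\hat r,y-\hat r\>=c_d(1-c_d)n+\oP(n)$, and (b) follows.

\step{Step 2. From the residuals to the test error.}
Add the fresh point $x$ to the sample with label $f_*(x)+u$, keeping the penalty $\lambda\sqrt{nd}$. Let $r(u)$ be the residual at this point. By \eqref{eq:firm}, $r$ is nondecreasing.

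Apply \eqref{eq:res} to the sample of size $n+1$ and use exchangeability. This gives a sequence $c_d'$, bounded away from zero, such that $\E(r(\eps')-c_d'\eps')^2\to0$ for an independent $\eps'\sim\normal(0,1)$.

Let $\hat\mu$ be any minimizer for the original $n$ points, and put $u_0=f_{\hat\mu}(x)-f_*(x)$. When $u=u_0$, the measure $\hat\mu$ also minimizes the enlarged problem, so $r(u_0)=0$. If $u_0>t$, then $r\leq0$ on $[0,t]$. If $u_0<-t$, then $r\geq0$ on $[-t,0]$. In both cases
\[
\E_{\eps'}\big(r(\eps')-c_d'\eps'\big)^2\geq (c_d')^2\,\E\big[(\eps')^2\mathbf 1_{0\leq\eps'\leq t}\big].
\]
The left-hand side does not depend on $\hat\mu$ and has vanishing expectation. This proves (a). \qed

\subsection{What is not covered}

Theorem \ref{thm:main} says nothing when $n\asymp d^\ell$. We expect peaks there, as for KRR, but we do not prove that they occur. We do not treat the exact minimum-norm interpolator $\lambda=0^+$, and we do not compute the limit of $W_d$. The convergence in (a) is in probability, so the statement about the squared error requires truncation. Finally, the result concerns global minimizers with Gaussian covariates and noise. It makes no claim about the time needed to find them.

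\appendix

\section{Proof of Proposition \ref{prop:noise}: the residuals of pure noise}\label{app:proof}

Throughout this appendix, $S=\sqrt{n/d}$ and $\eta\in(0,1)$ is small and fixed. Constants $C_0$ depend only on $\sigma$, $\delta$ and the bounds on $\lambda$. Constants $C$ and the $o(1)$ terms may also depend on $\eta$.

\subsection{Outline of the proof}\label{sec:outline}

\paragraph{A smoothed activation.}
Let $\ts$ be a $1$-Lipschitz trigonometric polynomial with $\sup_{d,\theta}\|\sigma_\theta-\ts_\theta\|_{L^2}\leq\eta$. To construct it, restrict $\sigma$ to a large interval, extend it periodically by reflection, and take a Fej\'er mean.

Fix an integer $k\geq4$ such that $nS^{1-k/2}\to0$. Let $\cH$ be the Hilbert space with norm
\[
\|f\|_\cH^2=\sum_{j\geq0}(k-1)^j\|\proj_jf\|_{L^2}^2 .
\]
Then $\|f\|_{L^k}\leq\|f\|_\cH$, and point evaluations are continuous on $\cH$. The map $\theta\mapsto\ts_\theta\in\cH$ is bounded by $C$ and $C$-Lipschitz. Its tails $t_J=\sup_{d,\theta}\|\proj_{>J}\ts_\theta\|_\cH$ tend to zero as $J\to\infty$. These facts are recalled in Appendix \ref{app:hermite}.

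\paragraph{Free energies.}
Let $\bbA=\{\pm1\}\times\S^d$, with uniform probability measure $\nu$. For $\alpha=(s,\theta)\in\bbA$ with $\theta=(w,b)$, put $\psi_\alpha=s\,\ts_\theta$. For a probability measure $\rho$ on $\bbA$, put
\[
f_\rho=\int\psi_\alpha\,\de\rho,\qquad M_\rho=\int ww^\sT\de\rho .
\]
A \emph{field} is a continuous function on $\bbA$. For $r\in\R^n$, define the field $H_r(\alpha)=\<r,\psi_\alpha(X)\>/\sqrt{nd}$. Define $H_r^\sigma$ in the same way with $\sigma$ in place of $\ts$, so that $\cC=\{r:\max H^\sigma_r\leq\lambda\}$. Let $G$ be the centered Gaussian field with covariance $\<\psi_\alpha,\psi_{\alpha'}\>_{L^2}$.

Set $\beta=\eta^{-2}$ and
\[
\Psi(h)=\frac1{\beta d}\log\int e^{\beta d\,h}\,\de\nu .
\]
This functional is convex and $1$-Lipschitz in the supremum norm. If $h$ is odd in $s$, then $\Psi(-h)=\Psi(h)\geq0$. Given a continuous map $\Xi$ from $\bbA$ to a Hilbert space, define
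\begin{equation}\label{eq:F}
\cF(h)=\max_\rho\Big\{\int h\,\de\rho-\frac{\KL(\rho\|\nu)}{\beta d}-\frac12\Big\|\int\Xi\,\de\rho\Big\|^2\Big\}
=\min_\xi\Big\{\Psi\big(h-\<\xi,\Xi\>\big)+\frac12\|\xi\|^2\Big\}.
\end{equation}
The two optimizers are related by $\rho\propto e^{\beta d(h-\<\xi,\Xi\>)}\nu$ and $\xi=\int\Xi\,\de\rho$. Substituting these relations shows that the value of the maximization at any other $\rho'$ is
\begin{equation}\label{eq:gap}
\cF(h)-\frac{\KL(\rho'\|\rho)}{\beta d}-\frac12\Big\|\int\Xi\,\de(\rho'-\rho)\Big\|^2.
\end{equation}
Consequently, the maximizers $\rho,\rho'$ for two fields $h,h'$ satisfy
\begin{equation}\label{eq:mono}
\Big\|\int\Xi\,\de(\rho-\rho')\Big\|^2\leq\int(h-h')\,\de(\rho-\rho').
\end{equation}

Write $\bar\zeta=\zeta-\int\zeta\,\de\rho$. Define $Tu=\int u\,\bar\Xi\,\de\rho$ on $L^2(\rho)$, and let $R=(I+\beta d\,T^*T)^{-1}$. The minimization in \eqref{eq:F} is smooth and strongly convex, so $\cF$ is $C^2$ by the implicit function theorem. Its derivatives are
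\begin{equation}\label{eq:hess}
\cF'(h)\zeta=\int\zeta\,\de\rho,\qquad
\cF''(h)[\zeta,\zeta]=\min_\xi\big\{\beta d\,\|\bar\zeta-T^*\xi\|_\rho^2+\|\xi\|^2\big\}=\beta d\,\<\bar\zeta,R\bar\zeta\>_\rho .
\end{equation}
We use two choices of $\Xi$:
\[
\cF_\gamma:\ \ \Xi_\alpha=\sqrt\gamma\,\psi_\alpha\in\cH,\qquad\qquad\cF_+:\ \ \Xi_\alpha=(S\psi_\alpha,\,ww^\sT)\in\cH\oplus\R^{d\times d}.
\]
Let $\cG(\gamma)=\E\cF_\gamma(G/\sqrt d)$ and $W=\cG(S^2)$.

The first proposition concerns the Gaussian field, and it is where Theorem \ref{thm:tensor} enters.

\begin{proposition}\label{prop:gauss}
\begin{enumerate}
\item[(a)] There is a sequence $L=L_d\to\infty$ such that $\cG(S^2/L)=W+o(1)$.
\item[(b)] $\E\cF_+(G/\sqrt d)\geq W-o(1)$.
\item[(c)] For small $\eta$ and large $d$, we have $W_-\leq W\leq W_+$, where $W_\pm>0$ depend only on $\sigma$ and $\delta$.
\end{enumerate}
\end{proposition}

The second proposition provides matching dual and primal certificates for the actual data.

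\begin{proposition}\label{prop:cert}
\begin{enumerate}
\item[(a)] There is a random $\Delta\in\cH$ with $\|\Delta\|_\cH=\oP(S)$ and
\[
\Psi\big(H_\eps-\<\Delta,\psi\>_\cH\big)\leq W+\oP(1).
\]
\item[(b)] There are a random probability measure $\rho$ and a random number $W'\geq W-\oP(1)$ such that $\|Sf_\rho(X)-W'\eps\|=\oP(\sqrt n)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Write $\hat r=\hat r(\eps)$ and $c=\min(1,\lambda/W)$.

\step{Step 1. Projections of the noise are regular.}
With probability tending to one, $\|X\|_{\op}\leq2\sqrt n$. Then $\theta\mapsto\sigma_\theta(X)$ and $\theta\mapsto\ts_\theta(X)$ are $3\sqrt n$-Lipschitz. For fixed $\theta$, Gaussian concentration gives $\|(\sigma_\theta-\ts_\theta)(X)\|\leq2\eta\sqrt n$ with probability at least $1-e^{-\eta^2n/8}$. Since $n\gg d$, a union bound over an $\eta$-net gives $\sup_\theta\|(\sigma_\theta-\ts_\theta)(X)\|\leq8\eta\sqrt n$ with probability tending to one. We work on these events, which depend only on $X$.

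For $r\in\R^n$, set
\[
e(r)=\max|H^\sigma_r-H_r|+\max_{\|\theta-\theta'\|\leq\eta}|H_r^\sigma(1,\theta)-H_r^\sigma(1,\theta')|.
\]
If, given $X$, the vector $r$ is an odd $1$-Lipschitz function of $\eps$, then Lemma \ref{lem:chain} gives $\E_\eps e(r)\leq C_0\sqrt\eta$. This applies to the projection of $\eps$ onto any symmetric closed convex set determined by $X$, and in particular to $\hat r$.

\step{Step 2. An upper bound on $\|\eps-\hat r\|$.}
For a small constant $\tau>0$, consider the symmetric closed convex set
\[
\cD=\Big\{(r,z)\in\R^n\times\cH:\ \Psi\big(H_r-\tau\<z,\psi\>_\cH/\sqrt d\big)\leq\lambda\Big\}.
\]
By convexity, $\Psi(c'h)\leq c'\Psi(h)$ for $c'\in[0,1]$. Proposition \ref{prop:cert}(a) therefore gives $c'\in[0,1]$ with $c'\geq c-\oP(1)$ and $c'(\eps,\sqrt d\,\Delta/\tau)\in\cD$. The second component has norm $\oP(\sqrt n)$. Hence the projection $(r,z)$ of $(\eps,0)$ onto $\cD$ satisfies
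\[
\|\eps-r\|\leq(1-c+\oP(1))\sqrt n,\qquad\|r\|\leq\|\eps\|.
\]
Given $X$, the pair $(r,z)$ is an odd $1$-Lipschitz function of $\eps$. By Lemma \ref{lem:chain},
\[
\E_\eps\max_\alpha\tau|\<z,\psi_\alpha\>_\cH|/\sqrt d\leq C\tau ,
\]
and we choose $\tau$ so that this is at most $\eta$.

A cap of radius $\eta$ in one copy of $\S^d$ has $\nu$-measure at least $\frac12(\eta/3)^{d+1}$. Integrating over the cap around the maximizer gives $\max H_r^\sigma\leq\Psi(H^\sigma_r)+e(r)+C_0\eta$. Combining these bounds, $\max H^\sigma_r\leq\lambda+e_1$ for some $e_1\geq0$ with $\E_\eps e_1\leq C_0\sqrt\eta$. Thus $\lambda r/(\lambda+e_1)\in\cC$, and
\begin{equation}\label{eq:L}
\|\eps-\hat r\|/\sqrt n\leq1-c+\min(e_1/\lambda,1)+\oP(1).
\end{equation}

\step{Step 3. An upper bound on $\<\hat r,\eps\>$.}
Take $\rho$ and $W'$ from Proposition \ref{prop:cert}(b). Since $\hat r\in\cC$ and $\|\hat r\|\leq\|\eps\|$,
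\[
W'\,\frac{\<\hat r,\eps\>}n=\int H_{\hat r}\,\de\rho+\oP(1)\leq\lambda+e(\hat r)+\oP(1).
\]
We also have $0\leq\<\hat r,\eps\>\leq\|\eps\|^2$. Therefore
\begin{equation}\label{eq:U}
\<\hat r,\eps\>/n\leq c+e(\hat r)/W_-+\oP(1).
\end{equation}

\step{Step 4. Concluding.}
Insert \eqref{eq:L} and \eqref{eq:U} into the identity
\[
\|\hat r-c\eps\|^2=\|\hat r-\eps\|^2+2(1-c)\<\hat r-\eps,\eps\>+(1-c)^2\|\eps\|^2 .
\]
The main terms cancel, and $\|\hat r-c\eps\|^2/n\leq C_0(e_1+e(\hat r))+\oP(1)$. The left-hand side is at most $4\|\eps\|^2/n$, so it is uniformly integrable. Hence $\limsup_d\E\|\hat r-c\eps\|^2/n\leq C_0\sqrt\eta$. We obtain $W_d$ by letting $\eta$ tend to zero slowly with $d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gauss}: the Gaussian model}

\step{Step 1. Proof of (a).}
It suffices to prove (a) for each fixed $L$, since $L$ can then grow slowly. Fix $J$, and let $g$ be a standard Gaussian vector in $\proj_{\leq J}L^2$. Define $\cG_J$ as $\cG$, with $G$ replaced by the field $\<g,\psi\>_{L^2}$. By Lemma \ref{lem:chain}, $|\cG-\cG_J|\leq C\sqrt{t_J}$ uniformly in $\gamma$.

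Let $\gamma\in[S^2/L,S^2]$, and set
\[
F(g)=\gamma d\,\cF_\gamma\big(\<g,\psi\>_{L^2}/\sqrt d\big).
\]
This function is convex, even and $O(d)$-invariant. If $\rho$ is the maximizer, then $\nabla F=\gamma\sqrt d\,\proj_{\leq J}f_\rho$. By \eqref{eq:mono}, the map $g\mapsto\gamma\sqrt d\,f_\rho\in\cH$ is $1$-Lipschitz, so $\nabla^2F\preceq I$. By \eqref{eq:hess}, $\Tr(\nabla^2F)\leq N:=C\gamma d$.

The space $\proj_{\leq J}L^2$ is isometric, as a representation of $O(d)$, to the space of symmetric tensors of order at most $J$. We extend $F$ to all of $E$ by symmetrization. Assumption \ref{ass:n} gives $\omega_d(N)\to0$ uniformly in $\gamma$, so Theorem \ref{thm:tensor} yields $\E\|\nabla F\|^2=o(\gamma d)$. The two norms are equivalent on $\proj_{\leq J}L^2$, and hence $\gamma\,\E\|\proj_{\leq J}f_\rho\|_\cH^2\to0$ uniformly in $\gamma$.

For the remaining degrees, we apply Lemma \ref{lem:chain} to the odd $1$-Lipschitz map $\gamma\sqrt d\,f_\rho$:
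\[
\gamma\,\E\|\proj_{>J}f_\rho\|_\cH^2\leq\E\max_\alpha\<\gamma f_\rho,\proj_{>J}\psi_\alpha\>_\cH\leq C\sqrt{t_J}.
\]
Since $\cG_J'(\gamma)=-\frac12\E\|f_\rho\|_\cH^2$, integration over $\gamma$ gives
\[
0\leq\cG(S^2/L)-\cG(S^2)\leq C(1+\log L)\sqrt{t_J}+o(1).
\]
Letting $J\to\infty$ proves (a).

\step{Step 2. Proof of (b).}
Let $\rho$ be the maximizer for $\cF_+(G/\sqrt d)$. The minimizer in \eqref{eq:F} is $\xi=(Sf_\rho,M_\rho)$. Using its first component as a trial point for $\cF_{S^2}$ gives
\[
\cF_{S^2}(G/\sqrt d)\leq\cF_+(G/\sqrt d)+\|M_\rho\|_{\op}.
\]
By \eqref{eq:mono}, $M_\rho$ is an $n^{-1/2}$-Lipschitz function, in Frobenius norm, of the isonormal process on $L^2$ that defines $G$. By rotational invariance, $\E M_\rho$ is a multiple of the identity, and its trace is at most one. Lemma \ref{lem:chain} with $v_\theta=ww^\sT$ gives $\E\|M_\rho\|_{\op}\leq1/d+C\sqrt{d/n}\to0$.

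\step{Step 3. Proof of (c).}
Lemma \ref{lem:chain} in $L^2$ gives $W\leq\E\max G/\sqrt d\leq W_+$.

For the lower bound, note that $\sigma$ is not a polynomial. Hence it has a nonzero Hermite coefficient of some degree $j>2/\delta$. Let $q_j$ be the normalized Hermite polynomial of this degree, with its sign chosen so that the coefficient $\sigma_j$ is positive.

Let $Z(\alpha)$ be the isonormal process evaluated at $s\,q_j(\<\hat w,\cdot\>)$, where $\hat w=w/\|w\|$. Its covariance is $ss'\<\hat w,\hat w'\>^j$. Put $\tau^2=d/8$, and let $\rho_0=e^{\tau Z-\tau^2/2}\nu$, with total mass $m$. Under $\nu\otimes\nu$, the overlap $u=\<\hat w,\hat w'\>$ has density at most $C\sqrt d\,e^{-(d-3)u^2/2}$. Averaging over the signs $s,s'$ gives
\[
\E(m-1)^2+\E\|f_{\rho_0}\|_\cH^2\leq C\,\E|\sinh(\tau^2u^j)|\leq C\,\E\big[\tau^2|u|^je^{du^2/8}\big]\leq Cd^{1-j/2}=o(S^{-2}).
\]
Since $b\to0$ in probability under $\nu$, Gaussian integration by parts gives $\E\int G\,\de\rho_0\geq\tau(\sigma_j-\eta-o(1))$.

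When $m\geq1/2$, we use the trial measure $\rho_0/m$ in \eqref{eq:F}. Its relative entropy is at most $\tau\max Z+\log2$, and $\E\max Z\leq C_0\sqrt d$. Otherwise we use $\nu$, which has value zero. Since $m\to1$ in $L^2$ and $\max G/\sqrt d$ is bounded in $L^2$, we obtain
\[
W\geq(\sigma_j-\eta)/\sqrt8-C_0\eta^2-o(1).
\]
This proves (c). \qed

\subsection{Proof of Proposition \ref{prop:cert}: comparison with the Gaussian model}

Extend $(x_i,\eps_i)$ to an infinite i.i.d.\ sequence. For $t\in[0,1]$, let $\Pi_t$ be an independent Poisson variable of mean $tn/2$. Define
\[
h_t=\frac1{\sqrt{nd}}\sum_{i\leq2\Pi_t}\eps_i\psi(x_i)+\sqrt{\frac{1-t}d}\,G,
\]
with $G$ independent of the rest. Samples are added in pairs so that we can later compare two of them. Let $\zeta=\eps_1'\psi(x_1')+\eps_2'\psi(x_2')$ be the field of a fresh pair.

For a $C^2$ functional $\Phi$ with bounded first and second derivatives, set
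\[
\Rem_\Phi(h)=n\Big[\Phi\Big(h+\frac\zeta{\sqrt{nd}}\Big)-\Phi(h)-\frac{\Phi'(h)\zeta}{\sqrt{nd}}-\frac{\Phi''(h)[\zeta,\zeta]}{2nd}\Big].
\]
The field $\zeta$ is centered, and its covariance is twice that of $G$. Differentiating the Poisson and Gaussian parts of $h_t$ therefore gives
\begin{equation}\label{eq:interp}
\frac{\de}{\de t}\E\Phi(h_t)=\frac12\,\E\,\Rem_\Phi(h_t).
\end{equation}
We bound this remainder from one side for each of two different functionals. Both lemmas are proved in Section \ref{sec:lemmas}. Let $L$ be as in Proposition \ref{prop:gauss}(a).

\begin{lemma}\label{lem:lower}
Uniformly over deterministic fields $h$, the negative part of $\Rem_{\cF_+}(h)$ has expectation $o(1)$.
\end{lemma}

\begin{lemma}\label{lem:upper}
There is a $C^2$ functional $\Phi$ with bounded first and second derivatives such that, uniformly over deterministic fields $h$,
\[
\cF_{S^2/L}(h)\leq\Phi(h)\leq\cF_{S^2/L}(h)+o(1),\qquad\E\,\Rem_\Phi(h)\leq o(1).
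\]
\end{lemma}

\step{Step 1. The free energies coincide.}
By \eqref{eq:interp}, the two lemmas and Proposition \ref{prop:gauss}, we have, uniformly in $t$,
\begin{equation}\label{eq:sandwich}
W-o(1)\leq\E\cF_+(h_t)\leq\E\cF_{S^2/L}(h_t)\leq\E\Phi(h_t)\leq W+o(1).
\end{equation}
Let $\rho$ be the maximizer for $\cF_+(h_t)$. Using it as a trial measure for $\cF_{S^2/L}(h_t)$ gives, uniformly in $t$,
\begin{equation}\label{eq:small}
\E\big[S^2\|f_\rho\|_\cH^2+\|M_\rho\|_F^2\big]=o(1).
\end{equation}
By \eqref{eq:interp} and \eqref{eq:sandwich}, $\int_0^1\E\,\Rem_{\cF_+}(h_t)\,\de t=o(1)$. Together with Lemma \ref{lem:lower}, this gives
\begin{equation}\label{eq:rem}
\int_0^1\E|\Rem_{\cF_+}(h_t)|\,\de t=o(1).
\end{equation}

These free energies also concentrate. Adding a sample $(x',\eps')$ changes them by at most $C|\eps'|/\sqrt{nd}$, and they are $C/\sqrt d$-Lipschitz in the isonormal process defining $G$. The inequalities of Appendix \ref{app:var} show that their variances are at most $C/d$, for a Poisson or a fixed number of samples.

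\step{Step 2. Proof of (a).}
By \eqref{eq:hess}, adding one sample changes the expected free energy by an amount in $[0,C/n]$. Since $\E|2\Pi_1-n|=O(\sqrt n)$, the bound \eqref{eq:sandwich} at $t=1$ and concentration give $\cF_{S^2/L}(H_\eps)\leq W+\oP(1)$.

Let $\xi$ be the minimizer in \eqref{eq:F}, and put $\Delta=S\xi/\sqrt L$. Since $\Psi\geq0$ on odd fields, $\|\xi\|=O_{\P}(1)$. Both claims in (a) follow.

\step{Step 3. The response to a pair of samples.}
Choose $\delta_d\to0$ with $\delta_d\geq n^{-1/4}$ such that the integral in \eqref{eq:rem} is at most $\delta_d^2$. Then there is $t\in[1-2\delta_d,1-\delta_d]$ with $\E|\Rem_{\cF_+}(h_t)|\leq\delta_d$. Fix this $t$. Let $\rho$ and $\rho'$ be the maximizers for $\cF_+$ at $h_t$ and at $h_t+\zeta/\sqrt{nd}$. With $R$ taken at $\rho$, define
\[
K(x,x')=\beta\,\<\bar\psi(x),R\,\bar\psi(x')\>_\rho .
\]
This kernel is bounded by $C$, because $\ts$ is bounded.

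Regard $\Rem_{\cF_+}(h_t)$ as a function $\varphi$ of $\eps'=(\eps_1',\eps_2')\in\R^2$. By \eqref{eq:hess}, $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\|\nabla^2\varphi\|\leq C$. Also
\begin{equation}\label{eq:resp}
Sf_{\rho'}(x_j')=Sf_\rho(x_j')+\sum_{l=1}^2K(x_j',x_l')\,\eps_l'+\partial_j\varphi(\eps'),\qquad j=1,2.
\end{equation}
We claim that the right-hand side is close to $\bar K\eps_j'$, where $\bar K=\E_xK(x,x)$.
\begin{itemize}
\item The term $Sf_\rho(x_j')$ is independent of $\eps'$, and it tends to zero in $L^2$ by \eqref{eq:small}.
\item Integration by parts gives $\E\|\nabla\varphi\|^2\leq C\,\E[|\varphi|(1+\|\eps'\|^2)]$. This tends to zero, since $\E|\varphi|\leq\delta_d$ and $|\varphi|\leq C\|\eps'\|^2$.
\item As an operator on $L^2$, the kernel $K$ is positive semi-definite and has trace at most $C$. Its norm is at most $1/(S^2d)=1/n$, because $\|TRT^*\|\leq1/(\beta d)$. Hence $\E K(x_1',x_2')^2\leq C/n$.
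\item The derivative of $\psi_\alpha(x)$ in a unit direction $v$ is at most $|\<w,v\>|$ in absolute value. Hence $x\mapsto K(x,x)$ is $C\|M_\rho\|_{\op}^{1/2}$-Lipschitz. The Gaussian Poincar\'e inequality and \eqref{eq:small} give $\E(K(x_j',x_j')-\bar K)^2\to0$.
\end{itemize}
Apart from $Sf_\rho(x_j')$, all the errors are bounded by $C\|\eps'\|$. They therefore still tend to zero in $L^2$ after multiplication by $\|\eps'\|$. We conclude that
\begin{equation}\label{eq:pair}
\E\big[\big(\eps_2'\,Sf_{\rho'}(x_1')-\eps_1'\,Sf_{\rho'}(x_2')\big)^2\big]\to0,\qquad\E\big[S^2f_{\rho'}(x_1')^2\big]\leq C.
\end{equation}

\step{Step 4. Proof of (b).}
Take the fresh pair to be the samples $2\Pi_t+1$ and $2\Pi_t+2$. Then $\rho'$ uses the first $m=2\Pi_t+2$ samples. With probability tending to one $m\leq n$, and $m/n\to1$ in probability. Put $u_i=Sf_{\rho'}(x_i)$.

Given $m$, the pairs $(\eps_i,u_i)_{i\leq m}$ are exchangeable. By \eqref{eq:pair} and Lagrange's identity,
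\[
\sum_{i\leq m}\eps_i^2\sum_{i\leq m}u_i^2-\Big(\sum_{i\leq m}\eps_iu_i\Big)^2=\frac12\sum_{i,j\leq m}(\eps_ju_i-\eps_iu_j)^2=\oP(n^2).
\]
Hence $\sum_{i\leq m}(u_i-W'\eps_i)^2=\oP(n)$, where $W'=\sum_{i\leq m}\eps_iu_i/\sum_{i\leq m}\eps_i^2=O_{\P}(1)$.

The remaining $\oP(n)$ samples are independent of $\rho'$, and $S^2\E\|f_{\rho'}\|_{L^2}^2=o(1)$ by \eqref{eq:small} and \eqref{eq:mono}. They contribute $\oP(n)$ to $\|Sf_{\rho'}(X)-W'\eps\|^2$.

Finally, the penalties in \eqref{eq:F} are nonnegative. By \eqref{eq:sandwich} and concentration,
\[
\frac1n\sum_{i\leq m}\eps_iu_i\geq\cF_+\Big(h_t+\frac\zeta{\sqrt{nd}}\Big)-\sqrt{\frac{1-t}d}\,\max G\geq W-\oP(1).
\]
Thus $W'\geq W-\oP(1)$, and (b) holds with the measure $\rho'$. \qed

\subsection{Technical lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $\rho$ be the maximizer for $\cF_+(h)$, and put $u=(\beta/S)R\bar\zeta\in L^2(\rho)$. This function is centered. We first bound its moments.

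We have $RT^*=T^*(I+\beta d\,TT^*)^{-1}$, and point evaluations are continuous on $\cH$. Therefore
\[
(R\bar\zeta)(\alpha)=\eps_1'\,\phi_\alpha(x_1')+\eps_2'\,\phi_\alpha(x_2'),
\]
where $S\phi_\alpha$ is the component in $\cH$ of $(I+\beta d\,TT^*)^{-1}\bar\Xi_\alpha$. Since $\|\bar\Xi_\alpha\|\leq CS$, we get $\|\phi_\alpha\|_{L^k}\leq\|\phi_\alpha\|_\cH\leq C$. Hence $\E\int|u|^k\de\rho\leq CS^{-k}$.

Let $v$ be the centered version of $u\,\mathbf 1_{|u|\leq S^{-1/2}}$. Then
\[
\|v\|_\infty\leq2S^{-1/2},\qquad\E\|v\|_\rho^2\leq CS^{-2},\qquad\E\|u-v\|_\rho^2\leq S^{(k-2)/2}\,\E\int|u|^k\de\rho\leq CS^{-k/2-1}.
\]
For large $d$, $\rho'=(1+v)\rho$ is a probability measure and $\KL(\rho'\|\rho)\leq(\frac12+\|v\|_\infty)\|v\|_\rho^2$. Use $\rho'$ as a trial measure for the field $h+\zeta/\sqrt{nd}$. By \eqref{eq:gap},
\begin{align*}
\beta d\Big[\cF_+\Big(h+\frac\zeta{\sqrt{nd}}\Big)-\cF_+(h)-\frac{\cF_+'(h)\zeta}{\sqrt{nd}}\Big]
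&\geq\<R^{-1}u,v\>_\rho-\tfrac12\<v,R^{-1}v\>_\rho-\|v\|_\infty\|v\|_\rho^2\\
&\geq\tfrac12\<u,R^{-1}u\>_\rho-\tfrac12\|R^{-1}\|\,\|u-v\|_\rho^2-\|v\|_\infty\|v\|_\rho^2 .
\end{align*}
Multiply by $n/(\beta d)=S^2/\beta$. By \eqref{eq:hess}, the first term on the right becomes $\cF_+''(h)[\zeta,\zeta]/(2d)$. Since $\|R^{-1}\|\leq Cn$, the negative part of $\Rem_{\cF_+}(h)$ has expectation at most $CnS^{1-k/2}+CS^{-1/2}$. This tends to zero by the choice of $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
The idea is to replace the minimum in \eqref{eq:F} by a soft minimum. Put $\gamma=S^2/L$, $B=\sqrt L$ and $\beta'=n/B$. Let $\Gamma$ be an isonormal process on $\cH$, and define
\[
U(\Gamma)=\beta'\,\Psi\big(h+\sqrt{\gamma/\beta'}\;\Gamma(\psi)\big),\qquad\Phi(h)=-\frac1{\beta'}\log\E_\Gamma e^{-U(\Gamma)}.
\]
Let $\rho_\Gamma$ be the Gibbs measure of the field inside $\Psi$, and write $f=f_{\rho_\Gamma}$. Let $\mathsf E$ denote expectation under the law of $\Gamma$ tilted by $e^{-U}$. In this proof only, a bar denotes centering under $\mathsf E$. We have $\Phi'(h)\zeta=\mathsf E\int\zeta\,\de\rho_\Gamma$ and
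\begin{equation}\label{eq:phi2}
\Phi''(h)[\zeta,\zeta]=\beta d\,\mathsf E\,\Var_{\rho_\Gamma}(\zeta)-\beta'\,\Var_{\mathsf E}\Big(\int\zeta\,\de\rho_\Gamma\Big).
\end{equation}

\step{Step 1. Comparison with $\cF_\gamma$.}
For any $\rho$, the Gibbs variational principle gives
\[
\frac{U}{\beta'}\geq\int h\,\de\rho-\frac{\KL(\rho\|\nu)}{\beta d}+\sqrt{\gamma/\beta'}\;\Gamma(f_\rho).
\]
Computing the Gaussian expectation yields $\Phi\geq\cF_\gamma$.

For the converse, let $\xi$ be the minimizer in \eqref{eq:F}. Shift $\Gamma$ by $-\sqrt{\beta'}\,\xi$, at a cost of $\beta'\|\xi\|^2/2$ in relative entropy. By Jensen's inequality and Lemma \ref{lem:chain},
\[
\Phi(h)\leq\cF_\gamma(h)+\sqrt{\gamma/\beta'}\;\E\max_\alpha\Gamma(\psi_\alpha)\leq\cF_\gamma(h)+C\sqrt{\gamma d/\beta'}=\cF_\gamma(h)+CL^{-1/4}.
\]

\step{Step 2. Fluctuations of $f$.}
The function $U$ is convex, with $\nabla U=\sqrt{\beta'\gamma}\,f$ and $\Tr(\nabla^2U)\leq\tau:=C\gamma d$. Let $V=\nabla U-\mathsf E\nabla U$. The Brascamp--Lieb inequality, applied to each coordinate of $V$ and then to $\|V\|^2$, gives
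\[
\mathsf E\|V\|^2\leq\mathsf E\,\Tr\big[(\nabla^2U)^2(I+\nabla^2U)^{-1}\big]\leq\tau,\qquad\Var_{\mathsf E}(\|V\|^2)\leq4\tau\,\mathsf E\|V\|^2\leq4\tau^2 .
\]
Here we first replace $\psi$ by $\proj_{\leq J}\psi$, so that the problem is finite-dimensional, and then let $J\to\infty$ at fixed $d$. It follows that
\begin{equation}\label{eq:fluct}
S^4\,\mathsf E\|\bar f\|_\cH^4\leq5S^4\tau^2/(\beta'\gamma)^2\leq CB^2 .
\end{equation}

\step{Step 3. One-sided expansion.}
Adding $\zeta/\sqrt{nd}$ to $h$ increases $U$ by $Y/B$, where
\[
Y=\frac{S^2}\beta\log\int e^{\beta\zeta/S}\de\rho_\Gamma=Y_1+Y_2,\qquad Y_1=S\int\zeta\,\de\rho_\Gamma=S\sum_{j=1}^2\eps_j'f(x_j').
\]
Since $\|\zeta\|_\infty\leq C\|\eps'\|$, Taylor's formula gives
\[
0\leq Y_2\leq C\|\eps'\|^2,\qquad\Big|Y_2-\frac\beta2\Var_{\rho_\Gamma}(\zeta)\Big|\leq C\|\eps'\|^3/S .
\]
By \eqref{eq:fluct} and $\|\cdot\|_{L^4}\leq\|\cdot\|_\cH$, we also have $\E\,\mathsf E\bar Y_1^4\leq CB^2$.

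Every centered random variable $Z$ satisfies $\log\mathsf Ee^Z\geq\frac12\mathsf EZ^2-C\,\mathsf E|Z|^3$. This follows from Jensen's inequality, the bound $e^z\geq1+z+z^2/2-|z|^3/6$, and $\log(1+y)\geq y-y^{3/2}$ for $y\geq0$. Consequently,
\[
n\Big[\Phi\Big(h+\frac\zeta{\sqrt{nd}}\Big)-\Phi(h)\Big]=-B\log\mathsf Ee^{-Y/B}\leq\mathsf EY-\frac{\mathsf E\bar Y^2}{2B}+\frac{C\,\mathsf E|\bar Y|^3}{B^2}.
\]
On the other hand, by \eqref{eq:phi2},
\[
\frac{n\,\Phi'(h)\zeta}{\sqrt{nd}}+\frac{\Phi''(h)[\zeta,\zeta]}{2d}=\mathsf EY_1+\frac\beta2\,\mathsf E\,\Var_{\rho_\Gamma}(\zeta)-\frac{\mathsf E\bar Y_1^2}{2B}.
\]
Subtracting and taking expectations gives
\[
\E\,\Rem_\Phi(h)\leq\frac CS+\frac{\E\,\mathsf E|\bar Y^2-\bar Y_1^2|}{2B}+\frac{C\,\E\,\mathsf E|\bar Y|^3}{B^2}\leq\frac CS+\frac C{\sqrt B},
\]
which tends to zero.
\end{proof}

\section{Technical background}

\subsection{Gaussian concentration and chaining}

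\begin{lemma}\label{lem:chain}
Let $\Lambda$ be a centered $1$-Lipschitz function of a standard Gaussian vector or an isonormal process, with values in a Hilbert space. Let $(v_t)$ be a family of vectors indexed by a subset of $\S^d$ or of $\S^d\times\S^d$. Assume that $t\mapsto v_t$ is $K$-Lipschitz and that $\|v_t\|\leq r$. Then, for a universal constant $C$,
\[
\E\sup_t|\<v_t,\Lambda\>|\leq C\sqrt{d\,r(K+r)}.
\]
The same bound holds for an isonormal process evaluated at the vectors $v_t$.
\end{lemma}

\begin{proof}
By Gaussian concentration, $\<v,\Lambda\>$ is sub-Gaussian with variance proxy $\|v\|^2$. The family has diameter at most $2r$, and it can be covered by $(1+CK/u)^{2d+2}$ balls of radius $u$. Dudley's inequality \cite[Section 8.1]{Ver18} bounds the expectation by $Cr+C\int_0^{2r}\sqrt{dK/u}\,\de u$.
\end{proof}

\subsection{Hermite polynomials and hypercontractivity}\label{app:hermite}

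Nelson's inequality \cite{Nel73} states that $\|f\|_{L^k}^2\leq\sum_j(k-1)^j\|\proj_jf\|_{L^2}^2$ for $k\geq2$. The space $\cH$ has the Mehler kernel of parameter $1/(k-1)<1$ as its reproducing kernel, so point evaluations are continuous.

The range of $\proj_j$ is isometric to the space of symmetric tensors of order $j$. Under this isometry, $\proj_j\ts_\theta$ corresponds to
\[
\frac1{\sqrt{j!}}\,\E\big[\ts^{(j)}(\<w,x\>+b)\big]\,w^{\otimes j}.
\]
Since $\ts$ is a trigonometric polynomial, $\|\ts^{(j)}\|_\infty\leq C^{j+1}$. The norm of this tensor and its Lipschitz constant in $\theta$ are therefore at most $C^{j+1}/\sqrt{j!}$, after increasing $C$. This gives the properties of $\theta\mapsto\ts_\theta$ stated in Section \ref{sec:outline}.

\subsection{Variance inequalities}\label{app:var}

We use the following four inequalities.
\begin{itemize}
\item \emph{Gaussian Poincar\'e.} For a standard Gaussian vector, $\Var(\varphi)\leq\E\|\nabla\varphi\|^2$.
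\item \emph{Efron--Stein.} For a function of independent variables, $\Var(\varphi)\leq\sum_i\E(\varphi-\varphi_i)^2$, whenever $\varphi_i$ does not depend on the $i$-th variable.
\item \emph{Poisson Poincar\'e} \cite[Chapter 18]{LP17}. For a Poisson process of intensity $\mathfrak m$, $\Var(\varphi)\leq\int\E(D_z\varphi)^2\,\mathfrak m(\de z)$, where $D_z\varphi$ is the change in $\varphi$ when the point $z$ is added.
\item \emph{Brascamp--Lieb} \cite{BL76}. Under a density proportional to $\exp(-U(z)-\|z\|^2/2)$, with $U$ convex and $C^2$, $\Var(\varphi)\leq\E\<\nabla\varphi,(I+\nabla^2U)^{-1}\nabla\varphi\>$.
\end{itemize}

\end{document}
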